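\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\tr}{tr}

\title{On the Fine-Grained Complexity of Kernel SVMs:\\ A Short Proof by Flipping Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backurs, Indyk, and Schmidt proved that, under the Strong Exponential Time Hypothesis, the optimal value of a Gaussian kernel SVM cannot be approximated to high accuracy in strongly sub-quadratic time.
We give a short proof of this theorem with the same parameters.
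We solve the SVM twice on the same points and change only the labels.
Both optima are solutions of linear systems, and one exact identity shows that the difference of the two optimal values reveals the closest pair distance between the two classes.
The reduction is unconditional, so the lower bound already follows from the Orthogonal Vectors conjecture.
The same calculation handles SVMs with bias and soft margins, kernel ridge regression, and kernel PCA.
A separate short argument recovers the lower bound for training the final layer of a neural network, now for every approximation factor.
\end{abstract}

\section{Introduction}

Training a kernel support vector machine (SVM) is a standard instance of empirical risk minimization (ERM).
The problem is convex, but on $n$ examples it involves an $n\times n$ kernel matrix, and this makes it expensive on large data sets.
Backurs, Indyk, and Schmidt~\cite{BIS17} gave evidence that the cost is inherent: a strongly sub-quadratic algorithm of high accuracy would find closest pairs in Hamming space in strongly sub-quadratic time, contradicting the Strong Exponential Time Hypothesis (SETH).

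Their proof compares three SVMs, built on a set $A$, a set $B$, and their union.
It bounds the optimal coefficients, perturbs them into a feasible primal solution when there is no close pair, and passes to the dual programs when there is one.
The two cases thus need different arguments, and the quantity that separates them stays implicit.
This suggests the following question:

\begin{center}
\emph{Can the closest pair distance be read directly from optimal SVM values?}
\end{center}

We show that it can.
Let $V_+$ be the optimal value on $A\cup B$ when every label is $+1$, and let $V_-$ be the optimal value after the labels on $B$ are flipped.
For the kernel $\exp(-C\|x-x'\|_2^2)$ with $C=100\log n$,
\[
  \min_{a\in A,\,b\in B}\Ham(a,b)\quad\text{is the integer nearest to}\quad -\frac{\log(V_--V_+)}{C}.
\]
The proof consists of one elementary lemma and one identity.
It uses no duality theorem, no perturbed solution, and no distinction between YES and NO instances.

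Algorithms refuting SETH were announced in October 2026~\cite{OAI26,Cla26}.
If they are correct, every statement conditional on SETH is vacuously true.
We make no use of them.
We prove the reductions unconditionally and state the lower bounds under the Orthogonal Vectors conjecture, which SETH implies and which is reported to remain open; see the account of these developments in~\cite{Chu26}.

\paragraph{Paper outline.}
Section~\ref{s:background} fixes the hardness assumption, and Section~\ref{s:results} states the results.
The whole proof of the main theorem is in Section~\ref{s:svm}.
The remaining parts are not needed for it: Section~\ref{s:krr} treats kernel ridge regression and kernel PCA, Section~\ref{s:nn} treats neural networks, and Appendix~\ref{s:variants} treats the other SVM variants.

\section{Background}
\label{s:background}

We write $\one$ for the all-ones vector and $\Ham$ for Hamming distance, and we compare vectors entrywise.
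Logarithms are natural; base $2$ would work equally well.

\paragraph{Fine-grained complexity.}
In both problems below, the input consists of non-empty sets $A,B\subseteq\{0,1\}^d$, and $n:=|A|+|B|$.

\begin{definition}[Orthogonal Vectors (OV)]
Decide whether $a^\T b=0$ for some $a\in A$ and $b\in B$.
\end{definition}

\begin{definition}[Bichromatic closest pair]
Compute $\delta(A,B):=\min_{a\in A,\,b\in B}\Ham(a,b)$.
\end{definition}

Sorting detects whether $\delta(A,B)=0$, so in the second problem we may take $A$ and $B$ to be disjoint.

The \emph{OV conjecture} says that for every $\gamma>0$ there is a constant $c$ such that OV in dimension $d\le c\log n$ cannot be solved in time $O(n^{2-\gamma})$.\footnote{The version for lists with repetitions is equivalent. Remove duplicates by sorting. If fewer than $\sqrt n$ vectors remain, use brute force; otherwise the dimension is still logarithmic in the number of vectors.}
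SETH implies this conjecture~\cite{Wil05,IPZ01}, so all our lower bounds hold in particular under SETH.
A problem \emph{requires almost quadratic time} if it has no $O(n^{2-\gamma})$-time algorithm for any constant $\gamma>0$.
Our reductions are deterministic, so they apply to both the deterministic and the randomized form of the conjecture.

OV is a special case of closest pair by a standard embedding (cf.~\cite{AW15}).
Map $a\in A$ to $(a,0,a)$ and $b\in B$ to $(\one-b,b,0)$, where each block has length $d$.
The distance between the two images is
\begin{equation}\label{e:embed}
  \bigl(d-\|a\|_1-\|b\|_1+2a^\T b\bigr)+\|b\|_1+\|a\|_1\;=\;d+2a^\T b .
\end{equation}
Hence the image sets are disjoint, and their closest pair distance is $d$ exactly when there is an orthogonal pair.

\section{Our contributions}
\label{s:results}

\subsection{Kernel ERM problems}

Throughout, $k(x,x'):=\exp(-C\|x-x'\|_2^2)$ is the Gaussian kernel, and $K_{ij}:=k(x_i,x_j)$ is the kernel matrix of the examples $x_1,\dots,x_n$.

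\subsubsection{Kernel SVM}

We use the formulation of~\cite{BIS17}, written in matrix form.

\begin{definition}[Hard-margin SVM]
Given examples $x_1,\dots,x_n$ with labels $y_1,\dots,y_n\in\{-1,1\}$, let $Q_{ij}:=y_iy_j\,k(x_i,x_j)$.
The hard-margin SVM without bias is the program
\begin{equation}\label{e:svm}
  \text{minimize}\quad \tfrac12\,\alpha^\T Q\alpha
  \qquad\text{subject to}\quad \alpha\ge0,\quad Q\alpha\ge\one .
\end{equation}
\end{definition}

The main theorem is Theorem~4 of~\cite{BIS17}, stated here under the OV conjecture.

\begin{theorem}\label{t:main}
Let $C=100\log n$ and $\eps=\exp(-\omega(\log^2n))$.
Under the OV conjecture, and hence under SETH, approximating the optimal value of~\eqref{e:svm} within a factor $1+\eps$ requires almost quadratic time.
This holds for binary examples in any dimension $\omega(\log n)$, and also for additive error $\eps$.
\end{theorem}

It follows from an unconditional statement that holds in every dimension.

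\begin{theorem}\label{t:formula}
Let $A,B\subseteq\{0,1\}^d$ be disjoint and non-empty, and let $n=|A|+|B|$, $C\ge100\log n$, and $\eps\le e^{-C(d+1)}$.
Consider~\eqref{e:svm} on the examples $A\cup B$.
Let $V_+$ be its optimal value when all labels are $+1$, and $V_-$ its optimal value when the labels are $+1$ on $A$ and $-1$ on $B$.
If $\widetilde V_+,\widetilde V_-$ approximate these values within a factor $1+\eps$, or within additive error $\eps$, then $\delta(A,B)$ is the integer nearest to $-\log(\widetilde V_--\widetilde V_+)/C$.
\end{theorem}

Appendix~\ref{s:variants} extends Theorem~\ref{t:main} to SVMs with a bias term and to soft margins.

\subsubsection{Kernel ridge regression and kernel PCA}

Let $s(M)$ be the sum of the entries of a matrix $M$.
Kernel ridge regression with targets $\one$ and regularization parameter $0$ asks for $K^{-1}\one$, whose entries sum to $s(K^{-1})$.
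Kernel PCA asks for the eigenvalues of $PKP$, where $P:=I-\one\one^\T/n$; they sum to $\tr(PKP)$.
The next statement contains Theorems~6 and~8 of~\cite{BIS17}.

\begin{theorem}\label{t:krr}
Let $C=C(n)>0$ and $\eps=\exp(-\omega(\log^2n))$.
Under the OV conjecture, approximating either $s(K^{-1})$ or $\tr(PKP)$ within a factor $1+\eps$ requires almost quadratic time, in any dimension $\omega(\log n)$.
\end{theorem}

\subsection{Neural network ERM problems}

Given $m$ hidden units with fixed weights $w_j$ and $m$ labeled examples $(x_i,y_i)$, training the final layer means computing
\begin{equation}\label{e:nn}
  \inf_{\alpha\in\R^m}\ \sum_{i=1}^m l\bigl(y_if(x_i)\bigr),
  \qquad\text{where}\quad f(x):=\sum_{j=1}^m\alpha_j\,S(x^\T w_j).
\end{equation}
We make two assumptions.
\begin{itemize}
\item The loss is a fixed function $l:\R\to\R_{\ge0}$ with $\lim_{t\to\infty}l(t)=0$ and $l(t)\ge l(0)>0$ for $t\le0$.
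\item The activation $S:\R\to\R_{\ge0}$ is non-decreasing.
For each large $n$ we are given numbers $v_0>v_1>v_2$ whose values $h_i:=S(v_i)$ satisfy $h_0\ge2h_1$ and $h_1>2nh_2$.
\end{itemize}
These assumptions cover the ``nice'' losses and activations of~\cite{BIS17}.
A nice loss is convex and tends to $0$, so it is non-increasing.
A nice activation comes with points at which $h_0=\Theta(1)$, $h_1=n^{-T}$ for a constant $T>0$, and $h_2=n^{-\omega(1)}$.
Examples are the hinge and logistic losses, the ReLU with $(v_0,v_1,v_2)=(2,1,0)$, and the sigmoid with $(0,-2,-\lceil\log 20n\rceil)$.

\begin{theorem}\label{t:nn}
Under the OV conjecture, deciding whether the value~\eqref{e:nn} is $0$ or at least $l(0)$ requires almost quadratic time in $m$, in any dimension $\omega(\log m)$.
The same therefore holds for approximating it within any factor, or within additive error $l(0)/3$.
\end{theorem}

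Theorem~9 of~\cite{BIS17} is the case of the factor $1+\frac1{4m}$.
The lower bound for gradient computation in that paper already has a proof of a few lines, and we do not revisit it.

\subsection{Related work}

The closest work is~\cite{BIS17}, which contains the only earlier proof of Theorem~\ref{t:main} that we know.
We keep its plan of using a very narrow kernel, subtracting optimal values, and detecting a close pair through the sum $\sum_{a,b}k(a,b)$.
Our identity~\eqref{e:key} is a form of the resolvent identity, and it is a relative of the matrix inversion formula that~\cite{BIS17} applies to kernel ridge regression.
Our contribution is to bring the SVM itself within reach of such a formula, by flipping labels on a fixed point set.
Two further ideas are adapted from~\cite{BIS17}: probing each hidden unit with its own pair of examples, and removing the bias with an oppositely labeled copy of the data.

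That an SVM can reduce to a linear system is well known.
Keerthi and Lin~\cite{KL03} analyze Gaussian SVMs in the limit of small width.
Muthukumar et al.~\cite{MNS20} and Hsu, Muthukumar, and Xu~\cite{HMX20} study when every example is a support vector, so that the SVM coincides with minimum-norm interpolation.
Our Lemma~\ref{l:linear} is an easy case of this phenomenon (compare~\cite[Lemma~1]{HMX20}), and we prove it directly.

Later fine-grained lower bounds for kernels concern linear algebra on geometric graphs~\cite{ACSS20}, density estimation with inverse polynomial error~\cite{AA22}, and bilinear forms in kernel matrices~\cite{SSX25}.
We use none of these results.

\section{Hardness proof for kernel SVMs}
\label{s:svm}

\paragraph{Intuition.}
For a narrow kernel, $Q$ is close to the identity.
Every margin constraint is then tight, and every optimal coefficient is close to $1$.
Flipping the labels on $B$ changes only the entries of $Q$ between $A$ and $B$.
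The optimal value should therefore move by about the sum of those entries, and that sum is dominated by the closest pairs.

\begin{lemma}\label{l:linear}
Let $Q=I+E$ be a symmetric matrix with $\sum_j|E_{ij}|\le1/3$ for all $i$.
Then $Q$ is positive definite, the entries of $u:=Q^{-1}\one$ lie in $[1/2,3/2]$, and the optimal value of~\eqref{e:svm} is $\frac12\one^\T u$.
\end{lemma}

\begin{proof}
We have $\|Ex\|_\infty\le\|x\|_\infty/3$ for all $x$.
So the eigenvalues of $E$ lie in $[-1/3,1/3]$, and $Q$ is positive definite.
The equation $u=\one-Eu$ gives first $\|u\|_\infty\le3/2$ and then $\|u-\one\|_\infty\le1/2$.
In particular, $u$ is feasible.
Any feasible $\alpha=u+z$ has $Qz\ge0$, and therefore
\[
  \alpha^\T Q\alpha\;=\;\one^\T u+2\,u^\T Qz+z^\T Qz\;\ge\;\one^\T u ,
\]
with equality for $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Put $q:=e^{-C}\le n^{-100}$ and $\delta:=\delta(A,B)$, so that $k(x,x')=q^{\Ham(x,x')}$ on binary vectors.
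The sum
\[
  \sigma:=\sum_{a\in A,\,b\in B}k(a,b)
  \qquad\text{satisfies}\qquad q^\delta\le\sigma\le n^2q^\delta .
\]

The matrix of the first SVM is the kernel matrix $K$.
The matrix $Q$ of the second is $K$ with the entries between $A$ and $B$ negated.
Both have unit diagonal.
The examples are distinct, so all other entries have absolute value at most $q\le1/(3n)$, and Lemma~\ref{l:linear} applies to both matrices.
With $u:=K^{-1}\one$ and $w:=Q^{-1}\one$, it gives $2V_-=w^\T\one=w^\T Ku$ and $2V_+=\one^\T u=w^\T Qu$.
Subtracting,
\begin{equation}\label{e:key}
  V_--V_+\;=\;\tfrac12\,w^\T(K-Q)\,u\;=\;\sum_{a\in A,\,b\in B}k(a,b)\,(w_au_b+w_bu_a).
\end{equation}
All entries of $u$ and $w$ lie in $[1/2,3/2]$, so the right-hand side lies between $\sigma/2$ and $9\sigma/2$.

It remains to account for the precision.
Since $V_\pm\le n$, the number $D:=\widetilde V_--\widetilde V_+$ differs from~\eqref{e:key} by at most $2n\eps\le2nq\cdot q^d\le\sigma/4$.
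Thus
\begin{equation}\label{e:window}
  \sigma/10\;\le\;D\;\le\;10\,\sigma .
\end{equation}
As $10n^2\le n^6$, this implies $|\log D+C\delta|\le6\log n<C/2$.
So $-(\log D)/C$ rounds to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that the approximation can be computed in time $O(n^{2-\gamma})$ with $0<\gamma<1$, and fix any constant $c$.
The embedding~\eqref{e:embed} turns an OV instance of dimension at most $c\log n$ into a closest pair instance of dimension $d\le3c\log n$.
For large $n$ we have $\eps\le\exp(-100\log n\cdot(3c\log n+1))\le e^{-C(d+1)}$.
By Theorem~\ref{t:formula}, two calls to the algorithm then decide the OV instance, in total time $O(n^{2-\gamma})$.
Since $c$ was arbitrary, the OV conjecture fails.
To meet a prescribed dimension $\omega(\log n)$, pad the examples with zeros.
The padding need not be written down, and it does not change the kernel matrix.
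\end{proof}

\section{Hardness proof for kernel ridge regression and kernel PCA}
\label{s:krr}

These two quantities involve no labels, so we move $B$ instead of relabeling it.

\begin{proof}[Proof of Theorem~\ref{t:krr}]
Scaling all examples by a power of two multiplies the effective value of $C$ by a power of four.
We may therefore assume that $100\log n\le C\le400\log n$.
Keep the notation of Section~\ref{s:svm}, with $\eps\le q^{d+1}$.
Append a coordinate that is $0$ on $A$ and $1$ on $B$, and let $L$ be the new kernel matrix.
It is $K$ with the entries between $A$ and $B$ multiplied by $q$, so Lemma~\ref{l:linear} applies to it.
With $u:=K^{-1}\one$ and $w:=L^{-1}\one$, the calculation in~\eqref{e:key} gives
\[
  s(L^{-1})-s(K^{-1})\;=\;w^\T(K-L)\,u\;=\;(1-q)\sum_{a\in A,\,b\in B}k(a,b)\,(w_au_b+w_bu_a).
\]
Since $P^2=P$, we have $\tr(PKP)=\tr(KP)=n-s(K)/n$, and likewise for $L$.
Hence
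\[
  n\bigl(\tr(PLP)-\tr(PKP)\bigr)\;=\;s(K)-s(L)\;=\;2(1-q)\,\sigma .
\]
Both displayed quantities lie between $(1-q)\sigma/2$ and $9\sigma/2$.
Each $s(\cdot)$ in the first display is at most $3n/2$, and each trace is at most $n$.
So $(1+\eps)$-approximations change either quantity by at most $2n^2\eps\le\sigma/4$.
In both cases we obtain a number $D$ satisfying~\eqref{e:window}, which determines $\delta$.
We conclude as in the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Hardness proof for training the final layer of a neural network}
\label{s:nn}

Call the data \emph{separable} if some $\alpha$ makes every $y_if(x_i)$ positive.
In that case, scaling up $\alpha$ shows that the value~\eqref{e:nn} is $0$.
Otherwise every $\alpha$ pays at least $l(0)$ on some example.
It thus suffices to reduce OV to separability, and the loss plays no further role.

Let $A,B\subseteq\{0,1\}^d$ be an OV instance with $n=|A|+|B|$.
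We use one unit with weights $(b,1,0)$ for each $b\in B$, and one extra unit with weights $(0,\dots,0,1)$.
For an affine function $\varphi(b)=p^\T b+r$, the example $(p,r,v_0)$ produces the output
\[
  f(\varphi)\;=\;\beta+\sum_{b\in B}\alpha_b\,S(\varphi(b)),
\]
where $\beta$ is $h_0$ times the coefficient of the extra unit and is thus a free parameter.
Put $\Delta:=v_0-v_2$, and note that $\Ham(c,b)=c^\T(\one-b)+(\one-c)^\T b$ is affine in $b$.
There are three kinds of examples:
\begin{align*}
  \mathrm{high}_c(b)&:=v_0-\Delta\Ham(c,b) &&\text{with label $+1$, for each $c\in B$,}\\
  \mathrm{low}_c(b)&:=v_1-\Delta\Ham(c,b) &&\text{with label $-1$, for each $c\in B$,}\\
  \mathrm{test}_a(b)&:=v_0-\Delta\,a^\T b &&\text{with label $-1$, for each $a\in A$.}
\end{align*}
The examples $\mathrm{high}_c$ and $\mathrm{low}_c$ activate unit $c$ to the levels $h_0$ and $h_1$, respectively, and every other unit of $B$ to a level in $[0,h_2]$.

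\begin{lemma}\label{l:sep}
These data are separable if and only if there is no orthogonal pair.
\end{lemma}

\begin{proof}
Suppose that there is no orthogonal pair, and set every $\alpha_b$ to $1$.
Then $f-\beta$ is at least $h_0\ge2h_1$ on the positive examples and at most $h_1+nh_2<3h_1/2$ on the negative ones.
So $\beta=-7h_1/4$ separates the data.

Conversely, suppose that $f$ separates the data.
We first show that every $\alpha_b$ is positive.
Let $\mu:=\max_{b\in B}|\alpha_b|$ be attained at $b^*$.
For each $b\in B$, the inequality $f(\mathrm{high}_b)>f(\mathrm{low}_{b^*})$ gives
\[
  h_0\alpha_b\;>\;h_1\alpha_{b^*}-2nh_2\,\mu\;\ge\;h_1(\alpha_{b^*}-\mu).
\]
If $\alpha_{b^*}=-\mu$, then the choice $b=b^*$ contradicts $h_0\ge2h_1$.
So $\alpha_{b^*}=\mu$, and the display shows that $\alpha_b>0$ for all $b$.
Now suppose that $a^\T c=0$ for some $a\in A$ and $c\in B$.
Then $a^\T b\le\Ham(c,b)$, and hence $\mathrm{test}_a(b)\ge\mathrm{high}_c(b)$, for all $b\in B$.
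As $S$ is non-decreasing, $f(\mathrm{test}_a)\ge f(\mathrm{high}_c)>0$.
This contradicts the label of $\mathrm{test}_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nn}]
The construction has $m=|A|+2|B|\le2n$ examples of dimension $d+2$, and it is written down in $O(nd)$ operations.
Repeat a unit until there are exactly $m$ units, and pad with zeros to the prescribed dimension.
Neither step changes the value~\eqref{e:nn}.
By Lemma~\ref{l:sep}, that value is at least $l(0)$ if there is an orthogonal pair, and it is $0$ otherwise.
\end{proof}

\section{Conclusions}

On distinct binary examples, a sufficiently narrow Gaussian SVM is a linear system, and flipping the labels of one class changes its value by the kernel sum between the classes, up to a constant factor.
This accounts for the quadratic lower bound of~\cite{BIS17}, and the same calculation covers their other kernel problems.
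Like the original proof, ours needs super-polynomially small error, because the signal $q^\delta$ is that small.
It does not address algorithms whose running time is polynomial in $1/\eps$.

\begin{thebibliography}{ACSS20}

\bibitem[AA22]{AA22}
A.~Aggarwal and J.~Alman.
Optimal-degree polynomial approximations for exponentials and Gaussian kernel density estimation.
arXiv:2205.06249, 2022.

\bibitem[ACSS20]{ACSS20}
J.~Alman, T.~Chu, A.~Schild, and Z.~Song.
Algorithms and hardness for linear algebra on geometric graphs.
arXiv:2011.02466, 2020.

\bibitem[AW15]{AW15}
J.~Alman and R.~Williams.
Probabilistic polynomials and Hamming nearest neighbors.
In \emph{FOCS}, 2015.

\bibitem[BIS17]{BIS17}
A.~Backurs, P.~Indyk, and L.~Schmidt.
On the fine-grained complexity of empirical risk minimization: Kernel methods and neural networks.
In \emph{NIPS}, 2017.
Numbering follows the April 2017 preprint, arXiv:1704.02958.

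\bibitem[Chu26]{Chu26}
N.~Chukhin.
Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors.
arXiv:2611.06231, 2026.

\bibitem[Cla26]{Cla26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Manuscript, October 2026.

\bibitem[HMX20]{HMX20}
D.~Hsu, V.~Muthukumar, and J.~Xu.
On the proliferation of support vectors in high dimensions.
arXiv:2009.10670, 2020.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem[KL03]{KL03}
S.~S. Keerthi and C.-J. Lin.
Asymptotic behaviors of support vector machines with Gaussian kernel.
\emph{Neural Computation}, 15:1667--1689, 2003.

\bibitem[MNS+20]{MNS20}
V.~Muthukumar, A.~Narang, V.~Subramanian, M.~Belkin, D.~Hsu, and A.~Sahai.
Classification vs regression in overparameterized regimes: Does the loss function matter?
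arXiv:2005.08054, 2020.

\bibitem[Ope26]{OAI26}
OpenAI.
The exponential time hypothesis is false.
Preprint, October 2026.

\bibitem[SSX25]{SSX25}
R.~Shah, S.~Silwal, and H.~Xu.
Even faster kernel matrix linear algebra via density estimation.
arXiv:2510.02540, 2025.

\bibitem[Wil05]{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoretical Computer Science}, 348(2--3):357--365, 2005.

\end{thebibliography}

\appendix

\section{Hardness for SVMs with a bias term and soft margins}
\label{s:variants}

The soft-margin SVM with bias $\beta\in\R$, on $N$ examples with label vector $y$, is the program
\begin{equation}\label{e:soft}
  \text{minimize}\quad \frac\lambda2\,\alpha^\T Q\alpha+\frac1N\,\one^\T\xi
  \qquad\text{subject to}\quad \alpha\ge0,\quad\xi\ge0,\quad Q\alpha+\beta y\ge\one-\xi .
\end{equation}
Fixing $\xi=0$ and $\lambda=1$ gives the hard-margin SVM with bias.

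\begin{theorem}
Theorem~\ref{t:main}, with $N$ in place of $n$, also holds for the hard-margin SVM with bias.
It holds for~\eqref{e:soft} with any $0<\lambda\le2/(3N)$, where the additive error is taken to be $\lambda\eps$.
\end{theorem}

\begin{proof}
Take either SVM of Theorem~\ref{t:formula}, with $N:=2n$ and $C:=100\log N$.
Let $Q_0$ be its matrix, $V$ its optimal value, and $u_0:=Q_0^{-1}\one$.
Replace each example $x_i$ by $(x_i,0)$ with label $y_i$ and $(x_i,1)$ with label $-y_i$.
The $N$ new examples are distinct and binary, so Lemma~\ref{l:linear} applies to their matrix $Q$.
With $q=e^{-C}$,
\[
  Q=\begin{pmatrix}Q_0&-qQ_0\\-qQ_0&Q_0\end{pmatrix},
  \qquad
  u:=Q^{-1}\one=\frac1{1-q}\begin{pmatrix}u_0\\u_0\end{pmatrix}.
\]
The two halves of $u$ are equal and the two halves of the new label vector $y$ are opposite, so $u^\T y=0$.

Any feasible point $(u+z,\beta,\xi)$ has $Qz\ge-\xi-\beta y$.
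Hence $u^\T Qz\ge-u^\T\xi\ge-\frac32\one^\T\xi$.
Expanding as in Lemma~\ref{l:linear}, its objective value is at least
\[
  \frac\lambda2\,\one^\T u+\Bigl(\frac1N-\frac{3\lambda}2\Bigr)\one^\T\xi\;\ge\;\frac\lambda2\,\one^\T u ,
\]
because either $\xi=0$ or $\lambda\le2/(3N)$.
The feasible point $(u,0,0)$ attains this bound.
So the optimal value is exactly $2\lambda V/(1-q)$, a known multiple of $V$.
Dividing by this factor gives the approximations required by Theorem~\ref{t:formula}, and we conclude as in the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
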